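\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\probWS}{\textsc{Whitney Switches}\xspace}

\title{Whitney Switches in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Whitney, two $2$-connected graphs with the same cycle matroid are related by a sequence of Whitney switches. Fomin and Golovach gave a kernel with about $104k$ vertices and a $2^{\Oh(k\log k)}n^{\Oh(1)}$-time algorithm for deciding whether $k$ switches suffice, and asked whether single-exponential time is possible. We show that it is. The problem can be solved deterministically in time $2^kk^{\Oh(1)}+n^{\Oh(1)}$ and by a randomized algorithm in time $\Oh(1.588^k)+n^{\Oh(1)}$, and it has a kernel with $4k$ vertices. Both algorithms also improve on the $4^kn^{\Oh(1)}$ bound for sorting unsigned permutations by reversals.
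\end{abstract}

\section{Introduction}\label{sec:intro}
Whitney~\cite{Whitney33} proved that the cycle matroid determines a $2$-connected graph up to one operation. Suppose that two vertices $u,v$ separate a $2$-connected graph into two sides. A \emph{Whitney switch} detaches one side and attaches it again with the roles of $u$ and $v$ exchanged. The edges keep their names, and the same sets of edges form cycles before and after the switch.

A bijection $\varphi\colon E(G)\to E(H)$ is a \emph{$2$-isomorphism} if $\varphi$ and $\varphi^{-1}$ map cycles to cycles. The graphs are \emph{$\varphi$-isomorphic} if $\varphi$ is induced by an isomorphism.

\begin{theorem}[Whitney~\cite{Whitney33}]
If $\varphi$ is a $2$-isomorphism between $2$-connected graphs $G$ and $H$, then some sequence of Whitney switches makes $G$ $\varphi$-isomorphic to $H$.
\end{theorem}

Truemper~\cite{Truemper80} showed that $n-2$ switches are enough for $n$-vertex graphs. Fomin and Golovach~\cite{FG} introduced the problem of minimizing their number.

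\begin{center}
\fbox{\parbox{0.92\textwidth}{\probWS\\[2pt]
\emph{Input:} $2$-connected $n$-vertex graphs $G$ and $H$, a $2$-isomorphism $\varphi$, an integer $k\ge0$.\\
\emph{Task:} Decide whether at most $k$ switches can make $G$ $\varphi$-isomorphic to $H$.}}
\end{center}

They observed that the problem is NP-complete on cycles. Their main theorem gives a kernel with at most $\max\{104k-36,3\}$ vertices and an algorithm with running time $2^{\Oh(k\log k)}n^{\Oh(1)}$.\footnote{Constants and statement numbers from~\cite{FG} refer to the arXiv version of June 2020.} They asked whether the dependence on $k$ can be made single-exponential. We answer this question and improve both parts of their theorem.

\begin{theorem}\label{thm:main}
For $k\geq1$, \probWS admits a kernel whose graphs have at most $4k$ vertices and $6k$ edges. The problem can be solved in polynomial space
\begin{itemize}
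\item[(i)] by a deterministic algorithm in time $2^kk^{\Oh(1)}+n^{\Oh(1)}$, and
\item[(ii)] by a randomized algorithm in time $2^{2k/3+o(k)}+n^{\Oh(1)}$, which is $\Oh(1.588^k)+n^{\Oh(1)}$.
\end{itemize}
The randomized algorithm rejects all no-instances and accepts each yes-instance with probability at least $1/2$.
\end{theorem}

On cycles, \probWS is the circular version of sorting an unsigned permutation by reversals. The best bound that we know of for that classical problem is $4^kn^{\Oh(1)}$, so the running times are new already in this case (see Theorem~\ref{thm:sort}). We do not claim that the base is optimal, and we do not obtain an exact $2^{o(k)}$ algorithm. Section~\ref{sec:concl} contains a partial result in that direction.

\medskip\noindent\textbf{Related work.}
Sorting by reversals is polynomial for signed permutations, by the theorem of Hannenhalli and Pevzner~\cite{HP99}, and NP-hard for unsigned ones~\cite{Caprara97}. Hannenhalli and Pevzner~\cite{HP96} showed that in the unsigned case it suffices to guess the signs of the so-called singletons. A yes-instance has at most $2k$ of them, which gives the $4^k$ bound. Fixed-parameter tractability was stated explicitly by Jiang, Zhang, and Zhu~\cite{JZZ}. Angelini, Cortese, Di Battista, and Patrignani~\cite{ACDP} studied a related distance between planar embeddings by combining SPQR-trees with sorting by reversals. Our use of the Tutte decomposition follows their approach and that of~\cite{FG}.

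Our randomized algorithm has the shape of the divide-and-color method~\cite{Chen09}, and its sampling step is related to the Edwards--Sokal coupling for the Ising model~\cite{ES88}. One of our reduction rules is a replacement argument of the kind used in~\cite{BF01}.

\medskip\noindent\textbf{Overview of the proof of Theorem~\ref{thm:main}.}
We express the number of switches as a minimum, over choices of signs, of a sum of signed reversal distances and local penalties. The formula allows us to remove the leaves of the Tutte decomposition one by one, each at the price of sorting a few partially signed permutations. It also yields the kernel.

We then reduce sorting to partitioning a $4$-regular graph into as many circuits as possible, with at most two allowed ways to pass through each vertex. The useful parameter is the cyclomatic number $r$ of the graph that records where the circuits of an optimal solution touch, and we show that $r\le k+\Oh(1)$. Simple branching takes time $2^r$, up to a polynomial factor. To do better, we sample a $2$-coloring of the edges. With probability about $2^{-r/2}$, all circuits of the solution are monochromatic and the instance splits into two of parameter about $r/4$. The resulting exponent is $r/2+r/8+r/32+\dots=2r/3$.

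\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:circuits} and~\ref{sec:reversals} contain the algorithms for circuit partitions and for sorting. The distance formula is proved in Section~\ref{sec:tutte}, and the kernel and Theorem~\ref{thm:main} in Section~\ref{sec:kern}. Section~\ref{sec:concl} discusses subexponential time.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and Whitney switches.}
The graphs $G$ and $H$ are simple. We identify each edge $e$ with $\varphi(e)$, so that they have the same edge set, and we regard $\varphi$-isomorphic graphs as equal. A \emph{Whitney separation} is a pair $(A,B)$ of proper subsets of $V(G)$ with $A\cup B=V(G)$, $|A\cap B|=2$, and no edge between $A\setminus B$ and $B\setminus A$. Its switch exchanges the two vertices of $A\cap B$ in all edges between $A\cap B$ and $B\setminus A$. We write $\dist(G,H)$ for the least number of switches turning $G$ into $H$.

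\medskip\noindent\textbf{Tutte decomposition.}
Consider a graph obtained by gluing cycles and $3$-connected graphs, called \emph{pieces}, along edges. The edges used for gluing are kept and called \emph{shared}; the others are \emph{private}. We require the incidence graph $T$ of pieces and shared edges to be a tree. These are the \emph{enhanced} graphs of~\cite{FG}, and $T$ is the tree of their Tutte decomposition~\cite{Tutte66,HT73}. The Whitney separations of an enhanced graph are of two types.
\begin{itemize}
\item[(S1)] The separator consists of the ends of a shared edge $e$, and the branches of $T$ at $e$ are divided arbitrarily into two nonempty groups.
\item[(S2)] The separator consists of two nonadjacent vertices of a cycle piece. Each side is one of the two paths between them, together with the branches attached to its edges.
\end{itemize}

\begin{proposition}[{\cite[Lemmas~8--10]{FG}}]\label{prop:enh}
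In polynomial time one can add edges to $G$ and $H$, without changing $\dist(G,H)$, so that both are enhanced and have the same tree $T$. Corresponding pieces $G_t$ and $H_t$ have the same edge set $E_t$, and they are either two cycles or equal $3$-connected graphs.
\end{proposition}

\noindent\textbf{Parameterized complexity and kernelization.}
A \emph{kernel} is an equivalent instance, computed in polynomial time, whose size is bounded by a function of $k$. A reduction rule is \emph{safe} if it preserves the answer. Our rules never increase $k$. See~\cite{book} for background.

\section{Circuit partitions}\label{sec:circuits}

A \emph{transition} at a vertex of degree four is one of the three partitions of its half-edges into two pairs. A \emph{network} $F$ is a $4$-regular multigraph, possibly with loops, with one or two \emph{allowed} transitions at each vertex. We also permit components that are circles without vertices. A \emph{state} $x$ chooses an allowed transition at every vertex. It partitions $F$ into closed trails, called \emph{circuits}, which together pass twice through each vertex. Let $c(x)$ be the number of circuits and let $c(F)=\max_xc(x)$. States attaining the maximum are \emph{optimal}.

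\begin{observation}\label{obs:change}
Changing the transition at one vertex changes the number of circuits by at most one. If the two passes through the vertex belong to different circuits, the change merges them.
\end{observation}

The \emph{touch graph} of a state~\cite{Bouchet88} has a node for every circuit and, for every vertex of $F$, an edge joining the circuits of its two passes. It has as many components as $F$, and we denote this number by $\kappa(F)$. Thus the \emph{rank}
\[ r(F)=|V(F)|-c(F)+\kappa(F)\ge0 \]
is the least cyclomatic number of a touch graph.

\emph{Smoothing} a vertex along a transition $\tau$ deletes the vertex and joins its half-edges according to $\tau$. The resulting network $F/\tau$ has $\kappa(F)$ or $\kappa(F)+1$ components. In the second case $\tau$ is \emph{splitting}. The two passes of a splitting transition lie on different circuits, whatever is chosen elsewhere. Hence Observation~\ref{obs:change} gives the following.

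\begin{observation}\label{obs:split}
If $\tau$ is splitting and $\tau'$ is another transition at the same vertex, then $\tau'$ is not splitting and $c(F/\tau')=c(F/\tau)-1$.
\end{observation}

\begin{lemma}\label{lem:det}
Given an $n$-vertex network $F$ and an integer $r\ge0$, one can compute in time $2^rn^{\Oh(1)}$ and polynomial space a state that is optimal if $r(F)\le r$.
\end{lemma}

\begin{proof}
Take any vertex. If it has only one allowed transition, or an allowed splitting transition, smooth it along that transition. This preserves $c(F)$ and does not increase the rank. Otherwise branch on its two allowed transitions. One branch preserves $c(F)$, and in that branch the rank drops by one. So it suffices to branch $r$ times along each path of the search tree and then to complete the state arbitrarily.
\end{proof}

The faster algorithm uses the following \emph{sampler}, defined for networks with two allowed transitions at every vertex. Smooth the vertices in a fixed order. If one of the allowed transitions at the current vertex is splitting in the current network, choose it with probability $2/3$ and the other with probability $1/3$. Otherwise choose uniformly. At the end, color each circuit $0$ or $1$ uniformly and independently, and output the resulting coloring of the edges of $F$.

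We compare the sampler with a distribution that depends on the unknown solution. Let $x$ be an optimal state, let $S$ be a forest in its touch graph containing all nodes, and let $N$ be the set of the other edges of the touch graph. Define a distribution $\mu$ on colorings $\chi$ of the circuits of $x$ as follows. One node in each tree of $S$ gets a uniform color, and each edge of $S$ is bichromatic with probability $1/3$, all independently. Let $m(\chi)$ be the number of bichromatic edges of $N$. We also view $\chi$ as a coloring of the edges of $F$.

\begin{lemma}\label{lem:sampler}
The sampler outputs each such $\chi$ with probability at least $\mu(\chi)2^{-m(\chi)}$.
\end{lemma}

\begin{proof}
Write $n=|V(F)|$, $c=c(F)$ and $\kappa=\kappa(F)$. Consider the run that produces a given state $y$, and let $j$ be the number of its steps at which an allowed transition is splitting. For the current network $F'$, the nonnegative quantity $c(F')-\kappa(F')$ never increases. By Observation~\ref{obs:split}, it drops by one at each of these $j$ steps, whichever transition is chosen. Hence $j\le c-\kappa$.

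A splitting transition is chosen exactly $c(y)-\kappa$ times. So the probability of producing $y$ together with a given coloring of its circuits is
\[
2^{-(n-j)}\cdot 3^{-j}2^{c(y)-\kappa}\cdot2^{-c(y)}=2^{-n-\kappa}(2/3)^j\ge 2^{-n}(3/4)^\kappa(2/3)^c .
\]
Let $f$ edges of $S$ be bichromatic in $\chi$. Then exactly $f+m(\chi)$ vertices of $F$ see both colors. All circuits are monochromatic in each of the $2^{n-f-m(\chi)}$ states that agree with $x$ at these vertices. Thus $\chi$ is output with probability at least $(3/4)^\kappa(2/3)^c2^{-f-m(\chi)}$. On the other hand, $S$ has $q\ge\kappa$ trees, and
\[
\mu(\chi)=2^{-q}(2/3)^{c-q}2^{-f}=(3/4)^q(2/3)^c2^{-f}.\qedhere
\]
\end{proof}

To obtain balanced colorings we need the trees of $S$ to be small. A \emph{reconnection} deletes two edges and joins their four half-edges in another way. It leaves the set of states unchanged, and it changes the number of circuits of each state by at most one.

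\begin{lemma}\label{lem:reconnect}
Let $x$ be an optimal state of $F$, and let $r\ge\max\{1,r(F)\}$. At most $6r^{2/3}$ reconnections produce a network $F'$ such that
\begin{itemize}
\item[(i)] $x$ is optimal for $F'$, and every optimal state of $F'$ is optimal for $F$;
\item[(ii)] in the touch graph of $x$ in $F'$, the forest $S$ can be chosen so that $|N|\le r$ and every tree contains at most $r^{1/3}$ ends of edges of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with a maximal forest $S$, so that $|N|=r(F)$. The \emph{weight} of a tree is the number of ends of edges of $N$ in it. Suppose that a tree has weight $w>r^{1/3}$; then $w\ge2$. Choose a node of this tree all of whose branches have weight at most $w/2$.

The passes of the corresponding circuit are the ends of edges at this node. Give weight $1$ to an end of an edge of $N$, and give an end of an edge of $S$ the weight of its branch. These weights are at most $w/2$ and sum to $w$. So some consecutive passes have total weight between $w/3$ and $2w/3$. One reconnection closes these passes into one circuit and the remaining passes into another. This splits the node, and hence the tree, in two. The set $N$ is unchanged.

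Repeat while possible. Every tree created has weight more than $r^{1/3}/3$, and the total weight is at most $2r$. So the number $q$ of reconnections is at most $6r^{2/3}$. The state $x$ has gained $q$ circuits and no state has gained more, which implies (i).
\end{proof}

\begin{lemma}\label{lem:rand}
Given a network $F$ with at most $n$ vertices, $n\geq2$, and an integer $r\ge0$, one can compute a state in time $2^{2r/3}n^{\Oh(r^{2/3}+1)}$ and polynomial space. If $r(F)\le r$, the state is optimal with probability at least $1/2$.
\end{lemma}

\begin{proof}
If $r<1000$, use Lemma~\ref{lem:det}. Otherwise smooth all vertices with a single allowed transition and discard all circles. This does not increase the rank. Put
\[ z=\lceil r/2+r^{2/3}\rceil,\qquad r_m=\lfloor (r+z)/2\rfloor-m\quad(0\le m\le z). \]
Note that $0\le r_m\le0.81r$. For each such $m$ and each network $F'$ obtained by at most $6r^{2/3}$ reconnections, perform the following trial $4(z+1)^22^m$ times.
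\begin{itemize}
\item Run the sampler on $F'$.
\item Smooth every vertex that sees both colors along the transition pairing equal colors. This leaves two disjoint networks $F_0$ and $F_1$, one of each color.
\item Call the algorithm on $(F_0,r_m)$ and $(F_1,r_m)$, and combine the results and the smoothed transitions into a state.
\end{itemize}
Return a state with the most circuits in $F$ among those found.

Suppose that $r(F)\le r$. Take $x,F',S,N$ as in Lemma~\ref{lem:reconnect}, and draw $\chi$ from $\mu$. Two nodes at distance $\ell$ in $S$ have different colors with probability $(1-3^{-\ell})/2$. For nodes in different trees the probability is $1/2$. Hence $\E\,m(\chi)\le r/2$.

Let $a_i$ be the number of edges of $N$ with both ends of color $i$. Then $2(a_0-a_1)$ is the number of ends of color $0$ minus the number of ends of color $1$. The trees contribute to this difference independently, with mean zero, and each contribution is at most the weight of its tree in absolute value. So $4\,\E(a_0-a_1)^2\le r^{1/3}\cdot 2r$, and $\E|a_0-a_1|\le r^{2/3}$.

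Therefore the nonnegative integer $Z=m(\chi)+|a_0-a_1|$ has mean at most $z$. By Markov's inequality, $Z\le z$ with probability at least $1/(z+1)$. So for some $m\le z$, the event that $Z\le z$ and $m(\chi)=m$ has $\mu$-probability at least $(z+1)^{-2}$. By Lemma~\ref{lem:sampler}, the sampler outputs a coloring from this event with probability at least $2^{-m}(z+1)^{-2}$.

For such a coloring $c(F_0)+c(F_1)=c(F')$, because the circuits of $x$ are monochromatic. The touch graph of $x$ in $F_i$ is a forest plus $a_i$ edges, so
\[ r(F_i)\le a_i\le \tfrac12\bigl(|N|-m+|a_0-a_1|\bigr)\le\tfrac12(r+z)-m . \]
Thus $r(F_i)\le r_m$, and by induction both recursive calls succeed with probability at least $1/4$. The state found is then optimal for $F'$, and hence for $F$. All trials for these $m$ and $F'$ fail with probability at most $1/e<1/2$.

A reconnection can be chosen in at most $4n^2$ ways. So for $r\geq 1000$ the running time satisfies
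\[ R(r)\le n^{\Oh(r^{2/3})}\max_{0\le m\le z}2^mR(r_m). \]
We have $m+2r_m/3\le(r+2z)/3\le2r/3+r^{2/3}$ and $r_m^{2/3}\le0.87r^{2/3}$. Induction gives $R(r)\le2^{2r/3}n^{C(r^{2/3}+1)}$ for a sufficiently large constant $C$. The trials are run one at a time, so the space is polynomial.
\end{proof}

\section{Sorting by reversals}\label{sec:reversals}

Let $\pi=(\pi_0,\dots,\pi_{n+1})$ be a permutation of $\{0,\dots,n+1\}$ with $\pi_0=0$ and $\pi_{n+1}=n+1$. A \emph{signing} $x$ gives each position a sign $x_i\in\{+,-\}$, with $x_0=x_{n+1}=+$. A \emph{reversal} reverses a segment of the positions $1,\dots,n$ and negates its signs. Let $d(x)$ be the least number of reversals that turn $\pi$, signed by $x$, into the identity with all signs positive.

In a \emph{partially signed} permutation~\cite{FG} some signs are prescribed, and a signing is \emph{allowed} if it has these signs. The \emph{distance} is the minimum of $d(x)$ over the allowed signings. If nothing is prescribed, this is the usual reversal distance of the unsigned permutation. The aim of this section is the following theorem.

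\begin{theorem}\label{thm:sort}
Given a partially signed permutation and an integer $k\geq 1$, one can compute in time $2^kn^{\Oh(1)}$ an allowed signing that attains the distance whenever the distance is at most $k$. A randomized algorithm computes in time $2^{2k/3+o(k)}n^{\Oh(1)}$ an allowed signing that has this property with probability at least $1/2$. Both use polynomial space.
\end{theorem}

We first recall the formula for $d(x)$. The \emph{breakpoint graph} has the positions as vertices. It has a black edge, called a \emph{gap}, between consecutive positions, and a gray edge between positions holding consecutive values. The sign $+$ pairs the left gap with the gray edge to the smaller value, and the right gap with the gray edge to the larger value. The sign $-$ does the opposite. At $0$ and at $n+1$ the only two half-edges are paired. As before, $c(x)$ is the number of circuits.

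An interval $[i,j]$ of positions, $i<j$, is \emph{framed} if its values are exactly the integers between $\pi_i$ and $\pi_j$. Its \emph{direction} is the sign of $\pi_j-\pi_i$. The edges inside a framed interval meet the other edges only at its ends. All framed intervals with an end at a given position $i$ have the same direction. Indeed, for intervals on the same side of $i$ the neighboring value determines it, and intervals of opposite directions on opposite sides would share a value other than $\pi_i$.

A framed interval is \emph{$x$-framed} if both its ends have its direction as their sign. A \emph{component} of $x$ is a maximal set of gaps that lie in exactly the same $x$-framed intervals. Its \emph{elements} are the ends of its gaps, and its \emph{span} is the interval from its first element to its last. We use the following standard structure~\cite{BHS02,BMS04}.
\begin{itemize}
\item Spans are $x$-framed. Two spans are disjoint, have just one end in common, or are nested with different ends.
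\item The $x$-framed intervals are the concatenations of spans. The maximal concatenations are called \emph{chains}; one of them is $[0,n+1]$.
\item Between two consecutive gaps of a component lies either a chain or a single position that is not an end of a span. We call these the \emph{items} of the component.
\end{itemize}

A component is \emph{unoriented} if it has more than one gap and all its elements have the same sign. Let $\U(x)$ be the set of unoriented components. When the gaps are placed in order on a circle, the components do not cross. A component $V$ \emph{separates} two others if they lie in different arcs between consecutive gaps of $V$. A \emph{cover} of a set $\U$ of components is a collection of single members, of cost $1$, and pairs of members, of cost $2$, such that every member occurs in the collection or separates one of its pairs. Let $h(\U)$ be the least cost of a cover. For $\U=\U(x)$ this is the number of hurdles, plus one for a fortress.

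\begin{proposition}[\cite{HP99}, in the form given in~\cite{BMS04}]\label{prop:HP}
We have $d(x)=n+1-c(x)+h(\U(x))$, and this number can be computed in polynomial time.
\end{proposition}

The value $h(\U)$ depends only on $\U$ as a family of sets of gaps, and
\begin{equation}\label{eq:h}
h(\U\setminus\{U\})\le h(\U)\le h(\U\setminus\{U\})+1 .
\end{equation}
For the second inequality, add $U$ to a cover. For the first, drop $U$ where it occurs alone. In each pair $\{U,W\}$, replace $U$ by the nearest member that separates it from $W$, or keep only $W$ if there is none.

We would like to maximize $c(x)$ using Section~\ref{sec:circuits}. The difficulty is that the term $h$, and even the components, depend on $x$. We therefore fix a common refinement of the components of all allowed signings.

Call a framed interval \emph{feasible} if its direction is an allowed sign at both ends. The ends of feasible intervals are \emph{joints}, and each joint inherits a unique direction. A joint is \emph{flipped} in $x$ if its sign differs from its direction. In an allowed signing without flipped joints, the $x$-framed intervals are exactly the feasible ones. So all such signings have the same components, which we call \emph{blocks}. From now on, chains and items are those of the blocks. A chain of $\ell$ blocks has $\ell+1$ joints, namely the ends of their spans, and these have a common direction. \emph{Correcting} the chain gives all of them this sign.

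A chain $Q\neq[0,n+1]$ has four \emph{outer} half-edges, two at each end. A signing of the positions of $Q$ creates some circuits inside $Q$ and joins the outer half-edges in pairs. This pairing is \emph{straight} if it joins the two half-edges at each end.

\begin{lemma}\label{lem:chain}
Let $x'$ be obtained from $x$ by correcting a chain $Q$ of $\ell$ blocks. Then $c(x')\ge c(x)$. If $Q\ne[0,n+1]$ and its pairing under $x$ is not straight, then all joints of $Q$ are flipped in $x$, and $x'$ has at least $\ell$ more circuits inside $Q$ than $x$.
\end{lemma}

\begin{proof}
Divide the edges into $\ell+1$ classes: those inside each of the $\ell$ spans, and those outside $Q$. The classes form a ring, and they meet only in the joints between consecutive classes. An unflipped joint pairs half-edges of the same class.

Go from $x'$ to $x$ by flipping one joint at a time. As long as another joint remains unflipped, the two passes at the current joint lie on different circuits, so the flip loses a circuit. If all $\ell+1\geq2$ joints are flipped, the last flip gains at most one. This proves the first assertion, also for the chain $[0,n+1]$, whose ends are never flipped.

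An unflipped joint prevents a path from crossing $Q$, and so forces the straight pairing. If all joints are flipped, flip the $\ell-1$ inner ones first and then the left end. Each of these $\ell$ flips loses a circuit inside $Q$. The last flip creates none, since afterwards both passes at the right end use an outer half-edge.
\end{proof}

Let $\U_0(x)$ be the set of blocks with more than one gap whose elements all have the same sign and include no flipped joint. The common sign must be the direction of the span. So a block lies in $\U_0(x)$ for at most one pattern of signs on its elements. Put
\[ \Phi(x)=n+1-c(x)+h(\U_0(x)). \]

\begin{lemma}\label{lem:phi}
For every allowed signing $x$ we have $\Phi(x)\le d(x)$, and an allowed signing $x'$ with $d(x')\le\Phi(x)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Every $x$-framed interval is feasible, so every component of $x$ is a union of blocks. If a block has no flipped element, then its span and the chains among its items are $x$-framed, so the block is a component. Hence $\U_0(x)\subseteq\U(x)$, and every other member of $\U(x)$ has a flipped element. The inclusion and~\eqref{eq:h} give $\Phi(x)\le d(x)$.

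Let $K\in\U(x)\setminus\U_0(x)$. By symmetry, suppose that its elements have sign $+$. One of them is a joint of a chain $Q$ of direction $-$. No $x$-framed interval ends at a flipped joint, so both blocks at this joint are contained in $K$. The neighboring joints of $Q$ are therefore elements of $K$, have sign $+$, and are flipped too. Continuing, we see that every block having a joint of $Q$ as an element is contained in $K$.

Now correct $Q$. Each of these blocks that has more than one gap has an element that is not a joint of $Q$, so it now has elements of both signs. Thus no block enters $\U_0$. By Lemma~\ref{lem:chain} and~\eqref{eq:h}, $\Phi$ does not increase. The number of flipped joints drops, so by repeating this step we reach $x'$ with $\U(x')=\U_0(x')$. Then $d(x')=\Phi(x')\le\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Let $x^*$ attain the distance, and assume that $d(x^*)\le k$. If one of the bounds derived below is found to fail, the algorithm returns the best allowed signing seen so far, or an arbitrary one.

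Let $y$ be obtained from $x^*$ by correcting all chains. Each circuit of $y$ uses the gaps of only one block. For a block $B$ with $b_B$ gaps and $c_B$ such circuits, put $k_B=b_B-c_B\geq0$. By Lemma~\ref{lem:chain},
\[ \sum_Bk_B=n+1-c(y)\le n+1-c(x^*)\le k. \]
If a circuit of $y$ has only one gap, that gap is a $y$-framed interval and hence a block. So if $b_B>1$, then $k_B\ge b_B/2$, and in particular $b_B\le2k$.

Call a block \emph{risky} if it belongs to $\U_0(x)$ for some allowed $x$; this is easy to test. A risky block has at least three gaps. Indeed, if it had two, its only item could be signed in the direction of the block, and would have that direction if it were a chain. The first gap would then be a feasible interval by itself. Hence $k_B\ge2$ for risky blocks. If there are $p$ of them, then
\begin{equation}\label{eq:budget}
2p\le k\qquad\text{and}\qquad k_B\le k-2p+2\quad\text{for every block }B.
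\end{equation}

For each of the $2^p$ sets $\W$ of risky blocks, we compute an allowed signing $x$ maximizing
\[ w(x)=c(x)-|\U_0(x)\cap\W|. \]
We call the blocks of $\U_0(x)\cap\W$ \emph{penalized}. We apply Lemma~\ref{lem:phi} to each maximizer and return the best result. To see that this is correct, let $\W$ consist of the risky blocks outside $\U_0(x^*)$. Then $w(x^*)=c(x^*)$, and by~\eqref{eq:h} the maximizer satisfies
\[ \Phi(x)\le n+1-w(x)+h(\U_0(x^*))\le\Phi(x^*)\le d(x^*). \]

It remains to maximize $w$ for a fixed $\W$. Let $I=[i,j]$ be a feasible interval. The edges inside $I$ have four half-edges at $i$ and $j$. The signs at $i$, at $j$ and outside $I$ join these half-edges by some pairing $\nu$. Up to a term independent of the signs in the interior of $I$, the value of $w$ equals
\[ w_\nu=\#\{\text{circuits of $I$ closed up by }\nu\}-\#\{\text{penalized blocks inside }I\}. \]
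A \emph{table} for $I$ contains one allowed signing of $I$ maximizing $w_\nu$ for each of the at most twelve choices of $(x_i,x_j,\nu)$. Whatever surrounds $I$, its signs can be replaced without loss by a table entry with the same end signs. The table for $[0,n+1]$ contains a maximizer of $w$.

We compute the tables in order of length. If $I$ is not a span, it is a concatenation of two shorter feasible intervals, and we try all compatible pairs of their entries. So let $I$ be the span of a block $B$. We may use only table entries on the chains among its items. The \emph{score} of a signing of a chain is the number of circuits inside it minus the number of penalized blocks inside it.

\begin{claim}\label{cl:two}
The entries of maximum score in the table of a chain $Q\ne[0,n+1]$ induce the straight pairing and at most one other pairing.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
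Let $Q$ have $\ell$ blocks. Suppose that $u$ has maximum score among all allowed signings of $Q$ and that its pairing is not straight. Let $u'$ be obtained by correcting $Q$. By Lemma~\ref{lem:chain}, $u'$ is straight and has at least $\ell$ more circuits. Inside $Q$, only the $\ell$ blocks of the chain can become penalized. So $u'$ also has maximum score, and all $\ell$ blocks are penalized in $u'$.

This determines the signs of $u$ at all elements of these blocks. It also shows that the ends of the chains among their items are unflipped. Hence the two paths joining the outer half-edges of $Q$ pass only through those elements, and the pairing of $u$ is uniquely determined.

In all cases, some straight signing has maximum score. Close up its outer half-edges in the straight way, which adds two circuits, and replace it by the table entry for these surroundings. Any other pairing would add only one circuit. So this entry is straight and has maximum score.
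\end{proof}

For an item that is a single position, let its entries be its allowed signs, with score zero. Fix $(x_i,x_j,\nu)$. Take the edges inside $I$, contract each item to a vertex, and identify $i$ and $j$ to one more vertex with the single transition $\nu$. At each item, allow the pairings of its entries of maximum score. By Claim~\ref{cl:two} this is a network $F_B$. It has $b_B$ vertices.

If we ignore the penalty of $B$ itself, then $w_\nu$ is the sum of the scores of the items plus the number of circuits in the contracted graph. By Observation~\ref{obs:change}, an entry can be replaced by one of larger score without loss. So an optimal state of $F_B$ maximizes this modified objective.

To account for the penalty of $B$, we solve $F_B$ once as it is, and once for each way of fixing one item to one of its entries, of any score. We keep the result with the best true value of $w_\nu$. If a maximizer of $w_\nu$ pays the penalty, or if the penalty cannot occur for the given end signs, the first run suffices. Otherwise the maximizer avoids the penalty because of a sign at an end of some item. The run fixing this item to its entry then suffices.

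We solve each connected component $C$ of these networks separately. Consider the transitions given by $y$: its signs at the single positions, and the straight pairing at the chains and at the extra vertex. They are allowed except possibly at the extra vertex and at the fixed item. Their circuits are the circuits of $y$ in $B$. The component $C$ has as many gaps as vertices, and every circuit contains a gap. So at least $|V(C)|-k_B$ of these circuits lie in $C$. Observation~\ref{obs:change} and~\eqref{eq:budget} give
\[ r(C)\le k_B+3\le k-2p+5. \]

Altogether we solve $2^pn^{\Oh(1)}$ networks, each with at most $2k$ vertices and rank at most $k-2p+5$. With Lemma~\ref{lem:det} the time is $2^{p+k-2p}n^{\Oh(1)}\le2^kn^{\Oh(1)}$. With Lemma~\ref{lem:rand}, we repeat each call polynomially many times, so that all calls succeed with probability at least $1/2$. The time is
\[ 2^{p+\frac23(k-2p)}(2k)^{\Oh(k^{2/3})}n^{\Oh(1)}\le2^{2k/3+o(k)}n^{\Oh(1)}.\qedhere \]
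\end{proof}

For the kernel we also need two results of Hannenhalli and Pevzner.

\begin{proposition}[\cite{HP96}]\label{prop:strips}\
\begin{itemize}
\item[(i)] If three consecutive entries are consecutive integers in increasing (decreasing) order, then giving all three the sign $+$ (respectively $-$) does not increase $d(x)$.
\item[(ii)] The reversal distance can be computed in polynomial time for unsigned permutations in which every entry differs by one from a neighboring entry.
\end{itemize}
\end{proposition}

By (i), an entry with a prescribed sign can be replaced by three unsigned entries in increasing or decreasing order without changing the distance. So (ii) extends to partially signed permutations in which every unsigned entry has an unsigned neighbor differing from it by one.

\section{Tutte decomposition and 2-isomorphisms}\label{sec:tutte}

Let $G$ and $H$ be as in Proposition~\ref{prop:enh}. Orient the edges of each arbitrarily. For a piece $t$ and $s\in\{+,-\}^{E_t}$, let $H_t^s$ be $H_t$ with the edges of sign $-$ reversed. A \emph{move} in an oriented $3$-connected piece reverses one edge. A move in an oriented cycle cuts out a path and inserts it backwards. If the path or its complement is a single edge, this amounts to reversing that edge; otherwise it is a Whitney switch of the cycle. Let $\delta_t(s)$ be the least number of moves turning $G_t$ into the oriented graph $H_t^s$. Clearly,
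\begin{equation}\label{eq:lip}
\text{changing one sign changes $\delta_t$ by at most one.}
\end{equation}

If the piece is $3$-connected or a triangle, there is a unique $s_t^0$ with $G_t=H_t^{s_t^0}$, and $\delta_t(s)$ is the Hamming distance from $s$ to $s_t^0$.

A cycle can be \emph{cut} at any edge $e$ whose sign has been fixed. Reversing a path is equivalent to reversing its complement, so we may assume that no move involves $e$. Number the other edges in their order along $H_t^s$, starting from the head of $e$, and list them in their order along $G_t$, again from the head of $e$. Give an entry the sign $+$ if the two readings traverse its edge in the same sense. This translates the signs $s$ one by one into a signing $x$ of a permutation, and $\delta_t(s)=d(x)$.

An \emph{assignment} consists of a vector $s_t\in\{+,-\}^{E_t}$ for each piece. An edge is \emph{conflicting} if it receives both signs. The \emph{cost} of the assignment is $\sum_t\delta_t(s_t)$ plus the number of conflicting edges.

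\begin{lemma}\label{lem:formula}
The minimum cost of an assignment equals $\dist(G,H)$.
\end{lemma}

\begin{proof}
Describe a graph by oriented pieces $G'_t$ and sign vectors $a_t$, as follows. Reverse in each $G'_t$ the edges $e$ with $a_t(e)=-$, glue the copies of each shared edge head to head and tail to tail, and forget the orientation. Then $G$ is described by the pieces $G_t$ with all signs $+$. For any assignment, $H$ is described by the pieces $H_t^{s_t}$ with $a_t=s_t$.

A switch of type (S1) at $e$ negates $a_t(e)$ for some of the pieces containing $e$. A switch of type (S2) is a move in one piece and leaves all $a_t$ unchanged. The graph does not change if we negate $a_t(e)$ for all pieces containing $e$. Nor does it change if we reverse $e$ in $G'_t$ and negate $a_t(e)$.

Follow a sequence of switches from $G$ to $H$. At the end, $G'_t=H_t^{s_t}$ for some assignment. Moreover, $s_t(e)=s_{t'}(e)$ if and only if $a_t(e)=a_{t'}(e)$, since both conditions say that the two copies of $e$ point the same way in the glued graph. So the sequence has at least $\delta_t(s_t)$ switches of type (S2) in each piece $t$, and a switch of type (S1) at each conflicting edge.

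Conversely, given an assignment, turn each $G_t$ into $H_t^{s_t}$ while keeping all $a_t$ positive. Each move costs at most one switch: it is either of type (S2), or it reverses an edge $e$, which has the same effect as negating $a_t(e)$. Then one switch at each conflicting edge changes every $a_t$ to $s_t$, and we obtain $H$.
\end{proof}

Even a cycle piece with $G_t=H_t$ may have to be rearranged. The circular reversals
\[ (-1,-2,-3,-4)\to(2,1,-3,-4)\to(2,3,-1,-4)\to(2,3,4,1) \]
show that if a triangle is attached to each edge of a $4$-cycle, then three switches turn over all four triangles. Four are needed once the cycle is completed to $K_4$. This is an exception to Lemma~6 and to the safeness of Reduction Rule~2 in the arXiv version of~\cite{FG}. We use neither statement.

A \emph{marked instance} has, in addition, a set of \emph{marks} $M(e)\subseteq\{+,-\}$ on each edge. An edge is now conflicting if both signs occur among its marks and the signs it receives. The question is whether some assignment has cost at most $k$. If a rule makes $k$ negative, we answer no.

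\begin{redrule}\label{r:both}
If a private edge has both marks, remove them and decrease $k$ by one.
\end{redrule}

The rule is safe, because the edge was always conflicting and now never is. Once it no longer applies, call $s_t$ \emph{admissible} if it agrees with the marks of the private edges. By~\eqref{eq:lip}, it suffices to consider admissible vectors.

\begin{lemma}\label{lem:leaf}
Let $t$ be a piece with exactly one shared edge $e$. Let $f(\sigma)$ be the minimum of $\delta_t(s)$ over admissible $s$ with $s(e)=\sigma$. The following step is safe: delete the piece, keeping $e$; decrease $k$ by $\min f$; and if $f(\sigma)<f(-\sigma)$ for some $\sigma$, add $\sigma$ to $M(e)$.
\end{lemma}

\begin{proof}
Fix the signs in the other pieces. If $f$ is constant, then $t$ can copy a sign that $e$ already receives. If $f(\sigma)<f(-\sigma)$, then choosing $-\sigma$ costs at least one more in $t$ and saves at most one conflict. So we may choose $\sigma$, which acts as a mark.
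\end{proof}

Conversely, a mark $\sigma\in M(e)$ can be replaced by a triangle $t$ glued to $e$ in $G$ and in $H$, placed so that $s_t^0(e)=\sigma$. Indeed, Lemma~\ref{lem:leaf} removes this triangle at no cost and restores the mark. Thus a marked instance becomes an equivalent instance of \probWS at the price of one vertex and two edges per mark.

\section{Kernelization and algorithms for \probWS}\label{sec:kern}

\begin{theorem}\label{thm:kern}
For $k\ge1$, \probWS has a kernel in which each graph has at most $4k$ vertices and $6k$ edges.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:enh} and work with marked instances, always using the first applicable rule, starting with Reduction Rule~\ref{r:both}. If we learn the answer, we output two $4$-cycles, equal or unequal as appropriate, with parameter $0$.

Call a piece \emph{long} if it is a cycle with at least four edges. Let $v$ be a vertex of a long piece $G_t$, with incident edges $e$ and $e'$. Suppose that these edges are private and have a common end $v'$ in $H_t$. Their \emph{natural} signs at $v$ are the signs $s$ for which each of them points to $v'$ in $H_t^s$ exactly when it points to $v$ in $G_t$. If no mark contradicts these signs, $v$ is \emph{conserved}. All other vertices of $G_t$ are \emph{breakpoints}.

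Let $b_t$ be the number of breakpoints of a long piece $t$, and let $d_t$ be the number of shared edges of any piece $t$. For admissible $s$, the two edge ends at a breakpoint between private edges do not meet in $H_t^s$. A move separates the edge ends at only two vertices, so
\begin{equation}\label{eq:break}
b_t\le2\delta_t(s)+2d_t\qquad\text{for every admissible }s.
\end{equation}

\begin{redrule}\label{r:contract}
If $e$ and $e'$ meet in a conserved vertex and $e$ is marked, contract $e'$ in $G$ and in $H$.
\end{redrule}

\begin{redrule}\label{r:mark}
If both ends of an unmarked edge of a long piece are conserved, mark the edge with its natural sign, which is the same at both ends.
\end{redrule}

\begin{claim}\label{cl:strips}
Reduction Rules~\ref{r:contract} and~\ref{r:mark} are safe.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:strips}]
Contracting $e'$ throughout a sequence of moves gives a sequence that is no longer. Conversely, given a sequence for the contracted cycle, give $e'$ its natural sign and move it together with $e$.

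For Reduction Rule~\ref{r:mark}, cut the cycle at an edge other than the given edge and its two neighbors. These three edges become consecutive integers in monotone order. By Proposition~\ref{prop:strips}(i), we may give them their natural signs.
\end{proof}

When these rules do not apply, the breakpoints divide a long piece into $b_t$ paths. Each is a pair of unmarked private edges, a marked private edge, a shared edge, or a single unmarked private edge. Paths of the last kind are \emph{singletons}, and $u_t$ denotes their number. Let $L$ be an absolute constant, fixed below. A piece is \emph{heavy} if it is long and $u_t>L$. All other pieces are \emph{light}.

For a light piece with given signs on its shared edges, the minimum of $\delta_t$ over admissible vectors can be computed in polynomial time. This is clear if the piece is not long. Otherwise, guess the signs of the singletons and of one of the $b_t$ paths, cut the cycle at an edge of that path, and use the extension of Proposition~\ref{prop:strips}(ii). So the next rule takes polynomial time.

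\begin{redrule}\label{r:leaf}
If a light piece has exactly one shared edge, remove it by Lemma~\ref{lem:leaf}. If it has none, solve the instance.
\end{redrule}

Next we shorten the paths of $T$. Let $e_0,t_1,e_1,\dots,t_{82},e_{82}$ be a path in $T$ whose inner nodes have degree two and whose pieces are light. Let $g_i(\sigma,\tau)$ be the minimum of $\sum_{j\le i}\delta_{t_j}(s_{t_j})$ plus the number of conflicting edges among $e_1,\dots,e_{i-1}$, over admissible vectors with $s_{t_1}(e_0)=\sigma$ and $s_{t_i}(e_i)=\tau$. The functions $g_1,g_2,\dots$ can be computed successively in polynomial time. By~\eqref{eq:lip}, $g_i-\min g_i$ takes values in $\{0,1,2\}$, and there are at most $81$ such functions. So there are $i<j$ and a constant $a$ with $g_j=g_i+a$. Here $a\ge0$, because $\min g_j\geq\min g_i$.

\begin{redrule}\label{r:path}
For such a path, delete $t_{i+1},\dots,t_j$ and decrease $k$ by $a$. Let $e_j$, with its marks, take the place and the orientations of $e_i$ in $t_i$.
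\end{redrule}

The rule is safe, since the rest of the cost depends on $t_1,\dots,t_j$ only through the two signs $\sigma$ and $\tau$.

Reduction Rules~\ref{r:contract}, \ref{r:leaf} and~\ref{r:path} remove edges, and Reduction Rule~\ref{r:mark} is always followed by Reduction Rule~\ref{r:contract}. Reduction Rule~\ref{r:both} removes marks, and each application of another rule creates at most one. So the process ends in polynomial time. By~\eqref{eq:break}, we then answer no unless
\begin{equation}\label{eq:total}
\sum_{t\text{ long}}b_t\le2k+2\sum_td_t .
\end{equation}

Finally, we replace each $3$-connected piece $t$, in both graphs, by the same wheel with $\max\{d_t,3\}$ rim edges. We put the shared edges on the rim and orient them so that $s_t^0$ is unchanged on them. The new edges are unmarked, and we decrease $k$ by the number of old private edges whose mark differed from $s_t^0$. This is safe because $\delta_t$ is a Hamming distance. We replace all marks by triangles and output the result.

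\begin{claim}\label{cl:size}
If $L$ is large enough, the output graphs have at most $4k$ vertices and $6k$ edges, where $k$ is the input parameter.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:size}]
All constants hidden in this proof are independent of $L$. Let $\eta$ be the number of heavy pieces. By Reduction Rule~\ref{r:leaf}, $\eta\ge1$ and every leaf of $T$ is a heavy piece. So at most $\eta$ nodes have degree three or more. By Reduction Rule~\ref{r:path}, these nodes and the heavy pieces divide $T$ into fewer than $2\eta$ paths of bounded length. Hence $\sum_t(d_t+1)=\Oh(\eta)$.

The pieces that are not long, with their marks, and the marks of the shared edges contribute $\Oh(\eta)$ vertices and edges. In a long piece, each of the $b_t$ paths contributes at most two vertices and three edges, counting the triangle of a private mark. A singleton contributes only one vertex and one edge. Since $\sum u_t\ge L\eta$, inequality~\eqref{eq:total} bounds the numbers of vertices and edges by
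\begin{align*}
\sum_{t\text{ long}}(2b_t-u_t)+\Oh(\eta)&\le4k+\Oh(\eta)-L\eta,\\
\sum_{t\text{ long}}(3b_t-2u_t)+\Oh(\eta)&\le6k+\Oh(\eta)-2L\eta,
\end{align*}
respectively. It suffices to take $L$ larger than the hidden constants.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the kernel of Theorem~\ref{thm:kern} and view it as a marked instance. Apply Reduction Rule~\ref{r:both} and Lemma~\ref{lem:leaf}, now to light and heavy pieces alike, until one piece remains. Then compare its minimum of $\delta_t$ over admissible vectors with the remaining parameter.

The required minima are immediate for $3$-connected pieces. For a cycle, cut it at an edge, choosing the shared edge if there is one. For each sign of this edge, apply Theorem~\ref{thm:sort} with parameter $k+1$. In a yes-instance both values are at most $k+1$ by~\eqref{eq:lip}, so they are computed correctly. There are $\Oh(k)$ calls, each on a permutation of length $\Oh(k)$. In the randomized case we repeat each call $\Oh(\log (k+1))$ times. This gives the stated running times and success probability.

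The computed values belong to actual signings, so they are never too small. The proof of Lemma~\ref{lem:leaf} is valid for any integer function $f$. Hence an overestimate can only increase the computed total cost, and no-instances are always rejected.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \probWS has a kernel with $4k$ vertices and can be solved in time $\Oh(1.588^k)+n^{\Oh(1)}$. One would usually look for a lower bound excluding time $2^{o(k)}$ under the Exponential Time Hypothesis. However, subexponential algorithms for $3$-SAT have recently been announced~\cite{Anthropic26,OpenAI26}. Theorem~\ref{thm:main} does not rely on them. They give the following for the approximate problem.

\begin{proposition}\label{prop:approx}
Suppose that $3$-SAT with $N$ variables can be solved in time $2^{o(N)}$. Then for every fixed $\varepsilon>0$ one can distinguish $\dist(G,H)\le k$ from $\dist(G,H)>(1+\varepsilon)k$ in time $2^{o(k)}+n^{\Oh(1)}$.
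\end{proposition}

\begin{proof}
Run the kernelization with a constant $L$ that is large in terms of $\varepsilon$, and keep the marks. Each step decreases the minimum cost and the parameter by the same amount. Unless the instance is decided, we obtain a marked instance with parameter $k'\le k$, with $\Oh(k)$ signs to be chosen, and with $\Oh(\eta)=\Oh(k/L)$ pieces.

Cut each cycle piece at an edge and consider the formula of Proposition~\ref{prop:HP}. Call an unoriented component \emph{minimal} if its span contains no other unoriented component. The minimal components are hurdles, and there is at most one further hurdle. So $h$ differs from their number by at most two. Replace $h$ by the number of minimal components whose span has at most $L$ gaps, and replace $c$ by the number of circuits with at most $L$ gaps. The spans of minimal components share no gaps, and neither do circuits. So the error in a piece with $m$ edges is at most $2m/L+2$. The total error is $\Oh(k/L)$, which is at most $\varepsilon k/2$ for large $L$.

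Charge each counted circuit or component to its first gap. The charge of a gap depends on a number of signs bounded in terms of $L$. Hence a Boolean circuit of size $\Oh(k)$ tests whether the modified cost is at most $k'+\varepsilon k/2$. Its satisfiability is an instance of $3$-SAT with $\Oh(k)$ variables.
\end{proof}

The argument discards the long circuits, and we do not know how to count them with a Boolean circuit of linear size. Can \probWS, or sorting unsigned permutations by reversals, be solved exactly in time $2^{o(k)}n^{\Oh(1)}$? It would also be interesting to derandomize Lemma~\ref{lem:rand}.

\end{document}
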